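# Sharp Gaussian fluctuations for the hyperbolic Anderson model with time-independent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_R$ be the standardized integral, over a ball of radius $R$, of the Skorohod solution of the hyperbolic Anderson model with time-independent Gaussian noise. For $d\le3$ and every nonnegative covariance measure $\gamma$, we prove
$$d_{TV}(X_R,N(0,1))\asymp(\gamma(B_R)/R^d)^{1/2}.$$
Time is restricted only when $d=3$ and $\gamma$ has an atom at the origin, which is exactly the case without a global solution. We also prove Edgeworth expansions of every order in total variation, and we find the exact asymptotic constant for integrable and Riesz covariances. The expansions extend to classes of noises in every dimension, and to the whole solvable range $H>-1/4$ of one-dimensional rough noise.

## 1. Introduction

### 1.1 The model

Write $\hat h(\xi)=\int e^{-i\xi\cdot y}h(y)dy$. Let $B(a,R)$ be the open ball and $B_R=B(0,R)$. Let $\mu\ne0$ be a symmetric nonnegative tempered measure on $\mathbb R^d$, and put $\gamma(z)=\int e^{i\xi\cdot z}\mu(d\xi)$ in the sense of distributions. Let $W$ be an isonormal Gaussian process over the completion $\mathcal H$ of the real test functions under $\langle h,g\rangle=\int\hat h(\xi)\hat g(-\xi)\mu(d\xi)$. We consider the Skorohod equation
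$$\partial_t^2u=\Delta u+u\,\dot W(x),\qquad u(0,\cdot)=1,\quad\partial_tu(0,\cdot)=0 .$$

The wave kernel $G_s$ satisfies $\hat G_s(\xi)=\sin(s|\xi|)/|\xi|$ and is supported in $\overline B_s$. With $y_{n+1}=0$ and $\eta_j=\xi_1+\dots+\xi_j$, set
$$f_n^t(y)=\int_{s_j>0,\ \sum s_j<t}\prod_{j=1}^nG_{s_j}(y_j-y_{j+1})\,ds,\qquad
\hat f_n^t(\xi)=\int_{s_j>0,\ \sum s_j<t}\prod_{j=1}^n\hat G_{s_j}(\eta_j)\,ds .$$
The distribution $f_n^t$ is supported in $(\overline B_t)^n$, and $\hat f_n^t(0)=t^{2n}/(2n)!$. Let $\tau_x$ translate all variables by $x$, and let $I_n$ be the multiple Wiener integral. By [3, Theorem 2.2], a unique $L^2$ solution exists on a time interval exactly when
$$u(t,x)=1+\sum_{n\ge1}I_n(\tau_xf_n^t)$$
converges in $L^2$ there, and this series is the solution. Put
$$F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad\sigma_R^2=\operatorname{Var}F_R(t),\qquad X_R=F_R(t)/\sigma_R .$$
Throughout, $Z$ is standard normal with density $\varphi$, and $\kappa_m$ is the $m$-th cumulant. Constants do not depend on $R$.

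### 1.2 Previous results

Balan and Yuan [1] proved the following for $d\le2$ and $\gamma\ge0$, under Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

- $d_{TV}(X_R,Z)\le CR^{-d/2}$ if $\gamma\in L^1$ (with also $\gamma\in L^\ell$ for some $\ell>1$ when $d=2$), or if $d=1$ and the noise is white.
- $d_{TV}(X_R,Z)\le CR^{-\beta/2}$ if $\gamma(z)=|z|^{-\beta}$ with $0<\beta<d$.

In [2] they obtained the bound $CR^{-1/2}$ for $d=1$ and $\mu(d\xi)=c|\xi|^{1-2H}d\xi$ with $1/4<H<1/2$. Both papers also prove functional limit theorems. To my knowledge these are the best fluctuation results for this model. They give no lower bounds, and [1] notes that its key estimate could not be proved for planar white noise. Related results for other noises appear in [6] (coloured in time, $d\le2$), [7] (white in time, $d\ge3$) and [8] (Lévy noise).

The solution is known to exist much more generally.

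- For $d\le3$ and $\gamma\ge0$, the condition $\int(1+|\xi|)^{-3}\mu(d\xi)<\infty$ suffices [4].
- For white noise in $d=3$, it exists up to a finite critical time and not beyond [3, Theorem 1.7].
- For one-dimensional rough noise, it exists exactly when $H>-1/4$ [5].

Edgeworth expansions in total variation are known in a fixed Wiener chaos [9] and in finite sums of chaoses [10]. Their constants depend on the top chaos order, whereas $X_R$ has infinitely many components.

### 1.3 New results

We treat three classes of noise.

**(A)** $d\le3$ and $\gamma$ is any nonnegative measure.

**(B)** $d\ge4$, $\gamma$ is a nonnegative measure, and Dalang's condition holds. For some $r_0>0$, $\gamma$ has a $C^{d-1}$ density on $\{|z|>r_0\}$ with
$$\sum_{|\alpha|\le d-1}\int_{r_0<|z|<R}|\partial^\alpha\gamma|\le C\gamma(B_R)\qquad(R>r_0).$$
Examples are the heat and Poisson kernels, and the Bessel kernels satisfying Dalang's condition.

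**(C)** $d\ge1$ and $\mu(d\xi)=c|\xi|^{\beta-d}d\xi$, with $0<\beta<\min(3,2+d/2)$ and $\beta\ne d$. For $\beta<d$, $\gamma$ is a Riesz kernel. We call $\beta>d$ the *rough case*. For $d=1$ it is the range $-1/4<H<1/2$, with $\beta=2-2H$.

Put $\theta=\gamma(\{0\})$ in case (A) with $d=3$, and $\theta=0$ otherwise. Put $\Lambda_R=1$ in the rough case and $\Lambda_R=\gamma(B_R)$ otherwise. Define
$$\varepsilon_R=(\Lambda_R/R^d)^{1/2}.$$

For a standardized variable $X$, define polynomials $P_k$ and Edgeworth densities $e_r^X$ by the formal identity
$$\exp\Big(\sum_{m\ge3}\frac{\kappa_m(X)}{m!}z^mw^{m-2}\Big)=\sum_{k\ge0}P_k(z)w^k,\qquad e_r^X=\sum_{k=0}^rP_k\Big(-\frac d{dx}\Big)\varphi .$$
Only cumulants of order at most $r+2$ enter $e_r^X$. In particular $e_0^X=\varphi$ and $e_1^X=\varphi\cdot(1+\kappa_3(X)(x^3-3x)/6)$.

**Theorem 1 (expansions of every order).** For each integer $r\ge0$ there is $\theta_r>0$, depending only on $r$, with the following property. Assume (A), (B) or (C), and let $t>0$ satisfy $t\theta<\theta_r$. Then for all large $R$,
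$$\sigma_R^2\asymp R^d\Lambda_R,\qquad\sup_{E\ \mathrm{Borel}}\Big|\mathbb P(X_R\in E)-\int_Ee_r^{X_R}\Big|\le C\varepsilon_R^{\,r+1}.$$

The condition on $t$ is void unless $d=3$ and $\gamma(\{0\})>0$.

**Theorem 2 (the sharp rate for every covariance measure).** Assume (A) and $t\theta<\theta_1$. For all large $R$, the total variation and Kolmogorov distances satisfy
$$d_{TV}(X_R,Z)\asymp d_{Kol}(X_R,Z)\asymp\big(\gamma(B_R)/R^d\big)^{1/2}.$$
Moreover, $X_R$ converges in law to $Z$ if and only if $\mu(\{0\})=0$.

**Theorem 3 (exact constants and functional limits).** Assume (A), (B) or (C), and $t\theta<\theta_1$. Let $c_*=(1+4e^{-3/2})/(6\sqrt{2\pi})$ and $\bar u=u-1$.

(i) Suppose that $\gamma$ is a finite measure or that we are in the rough case. Then the integrals
$$k_2=\int\mathbb E[\bar u(t,0)\bar u(t,x)]dx,\qquad k_3=\iint\mathbb E[\bar u(t,0)\bar u(t,x)\bar u(t,y)]dx\,dy$$
converge absolutely, $k_2>0$, and
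$$|B_R|^{1/2}d_{TV}(X_R,Z)\to c_*|k_3|k_2^{-3/2}.$$
Under (A), $k_3>0$.

(ii) Suppose $\gamma(z)=|z|^{-\beta}$ with $0<\beta<\min(3,d)$. Let $v(x)=\int_{B_1}|x-y|^{-\beta}dy$ and $V_j=\int_{B_1}v^j$. Then
$$R^{\beta/2}d_{TV}(X_R,Z)\to\tfrac12c_*t^2\,V_2V_1^{-3/2}.$$

(iii) Let $T\theta<\theta_1$. Continuous versions of $R^{-d/2}F_R$ in case (i), and of $R^{\beta/2-d}F_R$ in case (ii), converge in law in $C[0,T]$ to centered Gaussian processes. The limiting covariances are $|B_1|\int\mathbb E[\bar u(t,0)\bar u(s,x)]dx$ and $t^2s^2V_1/4$, respectively.

Theorem 1 with $r=0$ contains the bounds of [1, 2], and Theorems 2 and 3 show that the rates in [1] are exact. Newly covered noises include:

- white noise in $d=2$, and in $d=3$ for small times;
- fractional sheets with all Hurst indices at least $1/2$ in $d=2,3$;
- Riesz kernels in every dimension, including $2\le\beta<3$, where Dalang's condition fails;
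- rough noise with $-1/4<H\le1/4$.

Three limitations remain. When $\theta>0$ we do not reach the critical time. For $d\ge4$ we need regularity of $\gamma$ at large distances. Outside (A), we do not prove that $k_3\neq0$.

**Method.** The proofs in [1, 2] use pointwise estimates on Malliavin derivatives. We instead use the compact support of the kernels to localize the covariance along a spanning tree of each Feynman diagram. After that, only Hilbert norms of the kernels are needed.

Spanning-tree bounds are classical in cluster expansions. The Laplace transform in time is used for this model in [3], and together with Plancherel's identity in [5]. The operators $\Gamma_j$ come from [11]. Lemma 6 follows the characteristic-function and truncation approach to asymptotic expansions; compare [12]. The use of the third cumulant for lower bounds follows [13].

## 2. Chaos series with compactly supported kernels

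In this section $f_n$, $n\ge1$, are arbitrary real distributions supported in $(\overline B_t)^n$. Put $\ell=2t+3$. We assume the following localization property.

**(L)** There are a symmetric nonnegative tempered measure $\nu$ and a measurable function $\rho:\mathbb R^d\to[0,\infty)$ with $\int_{B_{2R}}\rho\le C\Lambda_R$ for $R\ge1$. For each $a\in\mathbb R^d$ there is a complex Radon measure $\mu_a$ such that
$$|\mu_a|\le\rho(a)\nu,\qquad\int e^{i\xi\cdot z}\mu_a(d\xi)=\gamma(z)\ \text{ as distributions on }B(a,\ell).$$

Let $b_{n,k}$ be the maximum of $\|\hat f_n\|_{L^2(\nu_1\otimes\dots\otimes\nu_n)}$ over all products obtained from $\mu^{\otimes n}$ by replacing at most $k$ factors by $\nu$. Assume that these numbers are finite. By mollification, $f_n\in\mathcal H^{\otimes n}$. Put
$$g_n=\int_{B_R}\tau_xf_n\,dx,\qquad Y_n=I_n(g_n).$$

### 2.1 Diagrams

Take $m\ge2$ vertices, where vertex $i$ has $n_i\ge1$ labelled legs. A *diagram* $\mathcal G$ is a perfect matching of the legs in which no pair lies within one vertex. The pairs are the edges of a multigraph on the vertices.

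Give each edge $e$ a variable $\xi_e$. Assign $\xi_e$ to one of its legs and $-\xi_e$ to the other, and let $\xi^{(i)}$ be the resulting vector at vertex $i$. Define
$$\mathcal G(x_1,\dots,x_m)=\int\prod_{i=1}^m\widehat{\tau_{x_i}f_{n_i}}(\xi^{(i)})\prod_e\mu(d\xi_e).$$
The diagram formula [14, Chapter 7] says that the joint cumulant of the variables $I_{n_i}(\tau_{x_i}f_{n_i})$ is the sum of $\mathcal G(x)$ over connected diagrams.

We use the following form of the Cauchy–Schwarz inequality. If each variable of a product measure occurs in exactly two of the functions $h_i$, then
$$\int\prod_i|h_i|\le\prod_i\|h_i\|_{L^2}.\tag{1}$$
To see this, integrate $|h_1h_2|$ over the variables they share. The result has $L^2$ norm at most $\|h_1\|_{L^2}\|h_2\|_{L^2}$, and we conclude by induction. In particular, the integral defining $\mathcal G(x)$ converges absolutely.

**Lemma 4.** If $\mathcal G$ is connected and $\mathcal T$ is a spanning tree of it, with edges oriented arbitrarily, then
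$$|\mathcal G(x)|\le\prod_{i=1}^mb_{n_i,m}\prod_{(i,j)\in\mathcal T}\rho(x_j-x_i).\tag{2}$$
Consequently, for fixed $n_1,\dots,n_m$ and $R\ge1$,
$$\sum_{\mathcal G\ \mathrm{connected}}\int_{B_R^m}|\mathcal G(x)|dx\le C_mR^d\Lambda_R^{m-1}\prod_{i=1}^m m^{n_i/2}\sqrt{n_i!}\;b_{n_i,m}.\tag{3}$$

*Proof.* Convolve each kernel, in each variable, with a smooth probability density supported in $B_\delta$, $\delta<1$. This does not increase $|\hat f_n|$. By (1) and dominated convergence, the value of the diagram converges to $\mathcal G(x)$ as $\delta\to0$. So we may assume $f_n\in C_c^\infty((B_{t+1})^n)$.

Now $\mathcal G(x)$ is the pairing of the test function $\bigotimes_i\tau_{x_i}f_{n_i}$ with the distribution $\bigotimes_e\gamma(y_e'-y_e)$, where $y_e,y'_e$ are the space variables of the two legs of $e$. If $e$ goes from $i$ to $j$, then $y_e'-y_e\in B(x_j-x_i,\ell-1)$ on the support of the test function. By (L), on each edge of $\mathcal T$ we may therefore replace $\mu$ by $\mu_{x_j-x_i}$ without changing the value.

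Take absolute values in the resulting Fourier integral, use $|\mu_a|\le\rho(a)\nu$, and apply (1). Each vertex meets fewer than $m$ tree edges, so we obtain (2).

Integrating out the leaves of $\mathcal T$ one at a time gives the factor $|B_R|(\int_{B_{2R}}\rho)^{m-1}$. With $N=\sum n_i$ even, the number of diagrams is at most
$$(N-1)!!\le\sqrt{N!}\le m^{N/2}\prod_i\sqrt{n_i!}.$$
There are none if $N$ is odd. This proves (3). ∎

### 2.2 Iterated Gamma operators

Let $D$ be the Malliavin derivative and $\|\cdot\|_{k,p}$ the norm of $\mathbb D^{k,p}$. Let $L$ act as $-n$ on the $n$-th chaos, with pseudo-inverse $L^{-1}$. For centered $F$ in a finite sum of chaoses, set
$$\Gamma_0(F)=F,\qquad\Gamma_{j+1}(F)=\langle DF,-DL^{-1}\Gamma_j(F)\rangle .$$
We use the following standard facts [11, 15]:
$$\mathbb E\Gamma_j(F)=\frac{\kappa_{j+1}(F)}{j!},\qquad
\mathbb E[\Gamma_je^{isF}]=\mathbb E[\Gamma_j]\,\mathbb E[e^{isF}]+is\,\mathbb E[\Gamma_{j+1}e^{isF}].\tag{4}$$
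We also use hypercontractivity: $\|Y\|_p\le(p-1)^{N/2}\|Y\|_2$ for $p\geq2$, if the scalar or Hilbert-valued variable $Y$ has chaos order at most $N$.

**Lemma 5.** Let $q\ge2$ be an integer and suppose that
$$A_q:=\sum_n(2q)^n\sqrt{n!}\,b_{n,2q+2}<\infty .$$
Then $\sum_nY_n$ converges in $L^q$. For $R\ge1$, every partial sum $F=\sum_{n\le M}Y_n$ satisfies

(a) $|\kappa_m(F)|\le CR^d\Lambda_R^{m-1}$ for $2\le m\le q$;

(b) $\|\Gamma_j(F)-\mathbb E\Gamma_j(F)\|_q\le C(R^d\Lambda_R^{2j+1})^{1/2}$ for $0\le j\le q$;

(c) $\|F\|_{q,q}+\|L^{-1}F\|_{q,q}\le C(R^d\Lambda_R)^{1/2}$.

The constant is independent of $M$, and depends on the kernels only through $A_q$.

*Proof.* Part (a) follows from the diagram formula and (3).

By (3) with $m=2$, we have $\|Y_n\|_2\le C(R^d\Lambda_R)^{1/2}2^{n/2}\sqrt{n!}\,b_{n,2}$. Also $\|D^kY_n\|_q\le(q-1)^{n/2}n^{k/2}\|Y_n\|_2$. Summing over $n$ gives (c) and the convergence in $L^q$.

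For (b), write the product formula for kernels that need not be symmetric:
$$I_n(h)I_{n'}(h')=\sum_PI_{n+n'-2|P|}(h\otimes_Ph').$$
Here $P$ runs over partial matchings between the variables of $h$ and those of $h'$, and $\otimes_P$ contracts the matched pairs. Since $2\langle DY,DY'\rangle=L(YY')-YLY'-Y'LY$, for $n'\ge1$ we get
$$\langle DI_n(h),-DL^{-1}I_{n'}(h')\rangle=\sum_P\frac{|P|}{n'}I_{n+n'-2|P|}(h\otimes_Ph').$$
The coefficients lie in $[0,1]$ and vanish for the empty matching. For $n'=0$ the left side is zero.

By induction, $\Gamma_j(F)=\sum_{n_0,\dots,n_j\le M}T_{\mathbf n}$ with
$$T_{\mathbf n}=\sum_Pc_P\,I(g_P),\qquad0\le c_P\le1 .$$
Now $P$ runs over the partial matchings of the legs of vertices $0,\dots,j$ that have no pair within one vertex and that link each vertex $i\ge1$ to an earlier one. The kernel $g_P$ is the contraction of $g_{n_0}\otimes\dots\otimes g_{n_j}$ along $P$.

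The covariance of $I(g_P)$ and $I(g_{P'})$ vanishes unless $P$ and $P'$ leave the same positive number of legs unmatched. In that case it is the sum of the full contractions over all bijections between the two sets of unmatched legs. Each triple $(P,P',\text{bijection})$ is a connected diagram $\mathcal G$ on $2j+2$ vertices, and its contraction equals $\int_{B_R^{2j+2}}\mathcal G(x)dx$. Different triples give different diagrams. Hence (3) gives
$$\operatorname{Var}T_{\mathbf n}\le CR^d\Lambda_R^{2j+1}\prod_{i=0}^j(2j+2)^{n_i}\,n_i!\,b_{n_i,2j+2}^2 .$$
The variable $T_{\mathbf n}$ has chaos order at most $\sum n_i$. Apply hypercontractivity and sum over $\mathbf n$, using $(2j+2)(q-1)\le4q^2$. ∎

### 2.3 An Edgeworth lemma that is uniform in the chaos order

**Lemma 6.** For every $r\ge0$ there is an integer $q=q(r)\ge r+4$ with the following property. Let $X$ be standardized and lie in a finite sum of chaoses. Suppose that $0<\varepsilon\le A$ and that, for $3\le m\le q$ and $1\le j\le q$,
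$$\|X\|_{q,q}+\|L^{-1}X\|_{q,q}\le A,\quad|\kappa_m(X)|\le A\varepsilon^{m-2},\quad\|\Gamma_j(X)-\mathbb E\Gamma_j(X)\|_q\le A\varepsilon^j .$$
Then $\sup_E|\mathbb P(X\in E)-\int_Ee_r^X|\le C(r,A)\,\varepsilon^{r+1}$.

*Proof.* The coefficients of $P_k$ are $O(\varepsilon^k)$. So $\|e_r^X\|_{L^1}\le C$, and we may assume that $\varepsilon$ is small. Put
$$N=r+2,\qquad S=\varepsilon^{-1/(6N+4)},\qquad e=e^X_{N-1},\qquad\psi(s)=\mathbb Ee^{isX}.$$
Fix $k=N(6N+4)+1$, so that $S^{1-k}=\varepsilon^N$. The argument uses finitely many norms, of orders depending only on $r$. We take $q$ larger than all these orders.

*Low frequencies.* Let $Q(s)=\sum_{m=2}^{N+1}\kappa_m(is)^m/m!$. Iterating (4) gives
$$\psi'(s)=Q'(s)\psi(s)+i(is)^{N+1}\mathbb E[\Gamma_{N+1}e^{isX}].$$
The hypotheses and (4) give $\mathbb E|\Gamma_{N+1}|\le C\varepsilon^N$. For $0\le s\le S$ we have $|Q'(s)+s|\le C\varepsilon s^2\le s/2$, so $\operatorname{Re}Q$ decreases on $[0,S]$. Variation of constants, and conjugation for $s<0$, yield
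$$|\psi(s)-e^{Q(s)}|\le C\varepsilon^NS^{N+2}\qquad(|s|\le S).$$
For such $s$, the entire function $w\mapsto\exp(\sum_{m=3}^{N+1}\kappa_m(is)^mw^{m-2}/m!)$ is bounded by $C$ on the disc of radius $(\varepsilon S^3)^{-1}\ge2$. By Cauchy's estimates, its value at $1$ differs from $\sum_{j<N}P_j(is)$ by at most $C(\varepsilon S^3)^N$. Therefore
$$\Big|\psi(s)-\int e^{isx}e(x)dx\Big|\le C\varepsilon^NS^{3N}\qquad(|s|\le S).\tag{5}$$

*High frequencies.* Choose a smooth $\chi$ with $1_{[3/4,5/4]}\le\chi\le1_{[1/2,3/2]}$, and $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(y)=1/y$ on $[1/2,3/2]$. Let $\Theta_0=\chi(\Gamma_1)$. Since $\mathbb E\Gamma_1=1$, Markov's inequality gives
$$\mathbb E|1-\Theta_0|\le C\varepsilon^N.\tag{6}$$

Write $\partial Y=\langle DY,-DL^{-1}X\rangle$. Then $\partial X=\Gamma_1$, and $\mathbb E[\partial Y]=\mathbb E[XY]$ by duality. Define
$$\Theta_{j+1}=X\Theta_j\vartheta(\Gamma_1)-\partial\big(\Theta_j\vartheta(\Gamma_1)\big).$$
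Each $\Theta_j$ is a finite sum of terms. Each term is a product of one factor $\chi^{(l)}(\Gamma_1)$, some factors $\vartheta^{(l')}(\Gamma_1)$, and a universal polynomial in $X,\partial X,\dots,\partial^{j+1}X$.

It follows that $\Theta_j\vartheta(\Gamma_1)\Gamma_1=\Theta_j$. Hölder's inequality and the Sobolev bounds also give $\mathbb E|\Theta_k|\le C$. Duality applied to $Y=e^{isX}\Theta_j\vartheta(\Gamma_1)$ shows that $is\,\mathbb E[e^{isX}\Theta_j]=\mathbb E[e^{isX}\Theta_{j+1}]$. Hence
$$|\mathbb E[\Theta_0e^{isX}]|\le C|s|^{-k}.\tag{7}$$

*Conclusion.* By (7), the measure $E\mapsto\mathbb E[\Theta_01_{X\in E}]$ has a density $p$. The Fourier transform of $e$ is also $O(|s|^{-k})$. Fourier inversion and (5)–(7) give $\|p-e\|_\infty\le C\varepsilon^NS^{3N+1}$. Thus
$$\int_{|x|\le S}|p-e|\le C\varepsilon^NS^{3N+2}=C\varepsilon^{N-1/2}.$$
For the tails,
$$\int_{|x|>S}|p-e|\le\mathbb P(|X|>S)+\int_{|x|>S}|e|\le CS^{-k}\le C\varepsilon^N.$$
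Combine these bounds with (6) and $\|e-e_r^X\|_{L^1}\le C\varepsilon^{r+1}$. ∎

## 3. Estimates for the wave kernels

### 3.1 Consequences of positivity

**Comparison.** Let $\gamma$ be a nonnegative measure, in any dimension. Suppose that $|h|\le k$ and that $\int(1+|y|)^mk(y)dy<\infty$ for all $m$. Then
$$\int|\hat h|^2d\mu\le\int|\hat k|^2d\mu,\qquad\sup_\eta\int|\hat k(\xi+\eta)|^2\mu(d\xi)\le\int|\hat k|^2d\mu .\tag{8}$$
Indeed, convolve $h$ and $k$ with a Gaussian density to obtain Schwartz functions with $|h_\delta|\le k_\delta$. We have
$$\int|\hat h|^2e^{-\delta|\xi|^2}d\mu=\iint h_\delta(y)\overline{h_\delta(y+z)}\,dy\,\gamma(dz),\tag{9}$$
and likewise for $k$. Compare the right sides and let $\delta\downarrow0$. The second inequality in (8) is the case $h=e^{-i\eta\cdot y}k$.

Taking for $k$ the nonnegative Bessel kernel with $\hat k=(1+|\xi|^2)^{-1/2}$ gives
$$\sup_\eta\int\frac{\mu(d\xi)}{1+|\xi+\eta|^2}\le\int\frac{\mu(d\xi)}{1+|\xi|^2}.\tag{10}$$

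**Doubling.** Again let $\gamma\ge0$. Take $h=\zeta*\zeta$, where $\zeta$ is smooth and even with $1_{B_{1/4}}\le\zeta\le1_{B_{1/2}}$. Then $\hat h\ge0$ and $c1_{B_{1/4}}\le h\le C1_{B_1}$. The quantity
$$\int h\Big(\frac{z-a}R\Big)\gamma(dz)=R^d\int e^{i\xi\cdot a}\hat h(R\xi)\mu(d\xi)$$
is largest at $a=0$. Hence $\gamma(B(a,R/4))\le C\gamma(B_R)$. By covering,
$$\gamma(B_{MR})\le CM^d\gamma(B_R)\qquad(M\ge1,\ R>0).\tag{11}$$
In particular $\Lambda_R>0$, and $\varepsilon_R$ is bounded for $R\ge1$. The identity at $a=0$ also gives
$$\varepsilon_R^2\asymp\int\hat h(R\xi)\mu(d\xi)\longrightarrow\hat h(0)\,\mu(\{0\}).\tag{12}$$

### 3.2 Localization and kernel norms

**Proposition 7.** Under (A), (B) or (C), property (L) holds. For $f_n=f_n^t$, all $b_{n,k}$ are finite, and for each $k$,
$$\limsup_{n\to\infty}(n!\,b_{n,k}^2)^{1/n}\le\frac{t\theta}{4\pi}.$$

*Proof in case (A).* Let $\nu=(2\pi)^{-d}d\xi$, the spectral measure of $\delta_0$. Put $\mu_a=\widehat{1_{B(a,\ell)}\gamma}\cdot\nu$ and $\rho(a)=\gamma(B(a,\ell))$. Then $\int_{B_{2R}}\rho\le|B_\ell|\gamma(B_{2R+\ell})\le C\Lambda_R$ by (11). So (L) holds.

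Since $d\le3$, $G_s$ is a nonnegative measure. For $\lambda>0$, the function $K_\lambda=\int_0^\infty e^{-\lambda s}G_s\,ds$ is nonnegative, has all moments, and satisfies $\hat K_\lambda=(\lambda^2+|\xi|^2)^{-1}$. Moreover,
$$0\le f_n^t(y)\le e^{\lambda t}\prod_{j=1}^nK_\lambda(y_j-y_{j+1}).$$
Apply the first inequality of (8) on $(\mathbb R^d)^n$. Then integrate $\xi_n,\dots,\xi_1$ in turn, using the second inequality. For $\nu_j\in\{\mu,\nu\}$ this gives
$$\|\hat f_n^t\|^2_{L^2(\otimes\nu_j)}\le e^{2\lambda t}\prod_{j=1}^nq_{\nu_j}(\lambda),\qquad q_\mu(\lambda):=\int\frac{\mu(d\xi)}{(\lambda^2+|\xi|^2)^2}.$$

Since $(\lambda^2+|\xi|^2)^{-2}=\int_0^\infty se^{-s(\lambda^2+|\xi|^2)}ds$, we have
$$q_\mu(\lambda)=\lambda^{d-4}\int J(\lambda z)\gamma(dz),\qquad J(z)=\int_0^\infty se^{-s}(4\pi s)^{-d/2}e^{-|z|^2/4s}ds .$$
The function $J$ is bounded, radially decreasing and rapidly decaying. When $d=3$, $J(0)=1/(8\pi)$. So $q_\mu(\lambda)<\infty$, and dominated convergence gives $\lambda q_\mu(\lambda)\to\theta/(8\pi)$ as $\lambda\to\infty$. Also $\lambda q_\nu(\lambda)\le C$ for $\lambda\ge1$.

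Take $\lambda=n/(2t)$. For every $\delta>0$ and all large $n$,
$$b_{n,k}^2\le C_{k,\delta}\,e^n(2t/n)^n\big(\theta/(8\pi)+\delta\big)^n.$$
Stirling's formula gives the claim.

*Proof in case (B).* Fix $\chi\in C_c^\infty(B_{2\ell})$ equal to $1$ on $B_\ell$, and put $\gamma_a=\chi(\cdot-a)\gamma$. Let $\nu=\mu+(1+|\xi|)^{1-d}d\xi$.

For $|a|\le r_0+2\ell$, take $\mu_a=\mu$ and $\rho(a)=1$. For other $a$, take
$$\mu_a=(2\pi)^{-d}\hat\gamma_a\,d\xi,\qquad\rho(a)=C\sum_{|\alpha|\le d-1}\int_{B(a,2\ell)}|\partial^\alpha\gamma| .$$
Integration by parts gives $|\mu_a|\le\rho(a)\nu$. Assumption (B) and (11) give $\int_{B_{2R}}\rho\le C\Lambda_R$.

We have $\sup_\eta\int(1+|\xi+\eta|^2)^{-1}\nu(d\xi)<\infty$. For the part $\mu$ this is (10). For the other part, use Hölder's inequality with exponents $(d+1)/2$ and $(d+1)/(d-1)$.

For $s\le t$ we have $|\hat G_s(\eta)|^2\le(1+t^2)/(1+|\eta|^2)$, and the time simplex has volume $t^n/n!$. Hence $b_{n,k}\le C^n/n!$.

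*Proof in case (C).* Take $\nu=\mu$. The distribution $\gamma$ is radial and homogeneous of degree $-\beta$. Away from the origin it is therefore a multiple of $|z|^{-\beta}$.

For $|a|\le4\ell$, take $\mu_a=\mu$. For $|a|>4\ell$, with $\gamma_a$ as above, $|\hat\gamma_a(\xi)|\le C|a|^{-\beta}(1+|\xi|)^{-d}$. Fix a vector $z_0$ of length $3\ell$ and take
$$\mu_a=(2\pi)^{-d}\big(1-\cos(z_0\cdot\xi)\big)\hat\gamma_a(\xi)\,d\xi .$$
The cosine produces translates of $\gamma_a$ that vanish on $B(a,\ell)$, so $\mu_a$ represents $\gamma$ on this ball. Since $-d<\beta-d<2$, we have $|\mu_a|\le C|a|^{-\beta}\mu$. Thus (L) holds with $\rho(a)=C(1+|a|)^{-\beta}$.

It remains to estimate $b_{n,k}=\|f_n^t\|$, the norm in $\mathcal H^{\otimes n}$. The Laplace transform of $t\mapsto\hat f_n^t(\xi)$ is $\lambda^{-1}\prod_j(\lambda^2+|\eta_j|^2)^{-1}$. For $\lambda=1+i\tau$, put
$$w_\tau(\eta)=|\lambda^2+|\eta|^2|^{-2}=\frac1{(1+(|\eta|-|\tau|)^2)(1+(|\eta|+|\tau|)^2)},$$
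and let $J_n(\tau)=\int\prod_jw_\tau(\eta_j)\,\mu^{\otimes n}(d\xi)$. We claim that $J_n(\tau)\le C^n$ uniformly in $\tau$. There are three cases.

If $\beta<\min(2,d)$, use $w_\tau(\eta)\le(1+|\eta|^2)^{-1}$ and (10), and integrate $\xi_n,\dots,\xi_1$ in turn.

If $2\le\beta<\min(3,d)$, then $0<d-\beta<d-1$. Hence $\sup_\eta\int_{|\xi|=s}|\xi-\eta|^{\beta-d}dS(\xi)\le Cs^{\beta-1}$. Since $s^{\beta-1}\le1+s^2$,
$$\sup_\eta\int w_\tau(\xi)|\xi-\eta|^{\beta-d}d\xi\le C\int_0^\infty\frac{ds}{1+(s-|\tau|)^2}\le C,$$
and we again integrate successively.

If $\alpha:=\beta-d>0$, put $\omega=1+|\tau|$ and $\eta_0=0$. From $|\eta-\eta'|\le(\omega+|\eta|)(\omega+|\eta'|)/\omega$ we get
$$\prod_{j=1}^n|\eta_j-\eta_{j-1}|^\alpha\le\omega^{-n\alpha}\prod_{j=1}^n(\omega+|\eta_j|)^{2\alpha}.$$
Let $p=2\alpha+d-3$. Then $p<1$, because $\beta<2+d/2$. In polar coordinates,
$$\int(\omega+|\eta|)^{2\alpha}w_\tau(\eta)d\eta\le C\int_0^\infty\frac{(\omega+s)^p\,ds}{1+(s-|\tau|)^2}\le C\omega^p .$$
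The last step is immediate for $p\le0$. For $0<p<1$ it follows from $\omega+s\le2\omega(1+|s-|\tau||)$. Hence, in the rough case,
$$J_n(\tau)\le\big(C(1+|\tau|)^{\beta-3}\big)^n.\tag{13}$$
This proves the claim.

Scaling gives $\|f_n^t\|^2=t^{(4-\beta)n}\|f_n^1\|^2$. By Plancherel's identity in time,
$$\|f_n^1\|^2\int_0^\infty e^{-2t}t^{(4-\beta)n}dt=\frac1{2\pi}\int\frac{J_n(\tau)}{1+\tau^2}d\tau\le C^n .$$
Therefore
$$\|f_n^t\|^2\le C^nt^{(4-\beta)n}(n!)^{-(4-\beta)}.\tag{14}$$
Since $4-\beta>1$, the proposition follows. ∎

**Remark (solvability).** Proposition 7 shows that the solution exists whenever $t\theta<4\pi$.

If $\theta>0$, then $\gamma\ge\theta\delta_0$. By (9), the norms of the nonnegative symmetrized kernels dominate those for white noise of intensity $\theta$. For that noise the second-moment series diverges at large times [3, Theorem 1.7]. So, for $d=3$ and $\gamma\ge0$, a global solution exists if and only if $\gamma(\{0\})=0$.

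The range in (C) is the one that [5] expects to be optimal. The bound (14) proves solvability throughout it.

### 3.3 Proof of Theorem 1

We first show that $\sigma_R^2\ge cR^d\Lambda_R$ for large $R$. Note that $\hat g_n=\hat1_{B_R}(\eta_n)\hat f_n^t$, and that $\hat1_{B_R}(\xi)\ge cR^d$ for $|\xi|\le1/R$.

Suppose $\gamma\ge0$. Choose a Schwartz function $h\ge1_{B_1}$ with $\hat h$ supported in $B_1$. Then
$$\gamma(B_R)\le\int h(z/R)\gamma(dz)\le CR^d\mu(B_{1/R}).$$
The function $\hat f_1^t$ is continuous and positive at $0$. So the first chaos gives $\sigma_R^2\ge cR^{2d}\mu(B_{1/R})\ge cR^d\Lambda_R$.

In the rough case we use the second chaos. Choose $\delta>0$ such that $\hat f_2^t\ge t^4/48$ when $|\xi_1|,|\xi_2|\le3\delta$. Restrict the integral for the squared norm of the symmetrization of $g_2$ to
$$\delta\le|\xi_1|\le2\delta,\qquad|\xi_1+\xi_2|\le1/R .$$
For $R\ge2/\delta$, both spectral densities are bounded below on this set. Hence $\sigma_R^2\ge cR^{2d}R^{-d}$.

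Now let $q=q(r)$ be as in Lemma 6, and put $\theta_r=\pi/q^2$. If $t\theta<\theta_r$, Proposition 7 gives $A_q<\infty$. Lemma 5 then gives $\sigma_R^2\le CR^d\Lambda_R$.

Let $X^{(M)}$ be the standardization of $\sum_{n\le M}Y_n$. For large $M$, the standard deviation of this sum is at least $\sigma_R/2$. The maps $\kappa_m$ and $\Gamma_j$ are homogeneous of degrees $m$ and $j+1$, and
$$\frac{R^d\Lambda_R^{m-1}}{(R^d\Lambda_R)^{m/2}}=\varepsilon_R^{m-2},\qquad\frac{(R^d\Lambda_R^{2j+1})^{1/2}}{(R^d\Lambda_R)^{(j+1)/2}}=\varepsilon_R^j .$$
So Lemma 6 applies to $X^{(M)}$ with $\varepsilon=\varepsilon_R$ and with $A$ independent of $M$ and $R$.

As $M\to\infty$, $X^{(M)}\to X_R$ in $L^q$, so the cumulants of order at most $q$ converge. The total variation norm is lower semicontinuous under weak convergence. The bound of Lemma 6 therefore passes to $X_R$. ∎

The same limit gives
$$|\kappa_m(X_R)|\le C\varepsilon_R^{m-2}\qquad(3\le m\le q).\tag{15}$$

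## 4. Lower bounds and exact constants

We have $(x^3-3x)\varphi=-((x^2-1)\varphi)'$. The function $(x^2-1)\varphi$ has its minimum $-\varphi(0)$ at $0$ and its maxima $2e^{-3/2}\varphi(0)$ at $\pm\sqrt3$. Hence $\int|x^3-3x|\varphi=2\varphi(0)(1+4e^{-3/2})$. Theorem 1 with $r=1$ now gives
$$d_{TV}(X_R,Z)=c_*|\kappa_3(X_R)|+O(\varepsilon_R^2),\qquad d_{Kol}(X_R,Z)=\frac{|\kappa_3(X_R)|}{6\sqrt{2\pi}}+O(\varepsilon_R^2).\tag{16}$$

### Proof of Theorem 2

The upper bounds follow from (15) and (16), since $\varepsilon_R$ is bounded.

Under (A), the kernels and $\gamma$ are nonnegative. After mollification as in Lemma 4, every diagram is the integral of a nonnegative function against a nonnegative measure. So all diagrams are nonnegative, and
$$\kappa_3(F_R(t))\ge\langle g_2,g_1\otimes g_1\rangle .$$
For the mollified kernels, the right side equals
$$\int_{B_R}\iint f_2(y_1,y_2)\,(\gamma*g_1)(x+y_1)\,(\gamma*g_1)(x+y_2)\,dy_1dy_2\,dx,$$
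and $g_1\ge(t^2/2)1_{B_{R-t-1}}$. If $R\ge8(t+1)$, $|x|<R/4$ and $|y|\le t+1$, it follows that $(\gamma*g_1)(x+y)\ge(t^2/2)\gamma(B_{R/2})$. Also $\int f_2=t^4/24$. Removing the mollification and using (11), we get
$$\kappa_3(F_R(t))\ge\frac{t^8}{96}|B_{R/4}|\,\gamma(B_{R/2})^2\ge cR^d\Lambda_R^2 .$$
Hence
$$\kappa_3(X_R)\ge c\,\varepsilon_R.\tag{17}$$

By (16) and (17), there is $\varepsilon_0>0$ such that $d_{Kol}(X_R,Z)\ge c\varepsilon_R$ whenever $\varepsilon_R\le\varepsilon_0$.

Suppose instead that $\varepsilon_R>\varepsilon_0$. By (15), $\mathbb EX_R^4\le C$. So for every $M>0$,
$$c\varepsilon_0\le\mathbb EX_R^3=\int3x^2\big(\mathbb P(Z\le x)-\mathbb P(X_R\le x)\big)dx\le2M^3d_{Kol}(X_R,Z)+C/M .$$
A large fixed $M$ gives $d_{Kol}(X_R,Z)\ge c'\ge c''\varepsilon_R$.

Since $d_{Kol}\le d_{TV}$, the two-sided bounds follow. Convergence in law to $Z$ is equivalent to $d_{Kol}\to0$, so (12) gives the last assertion. ∎

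### Proof of Theorem 3

Every diagram on two or three vertices is connected.

**(i)** Here $\Lambda_R$ is bounded, so $\rho\in L^1$. Summing (2) over diagrams and chaos orders shows that the integrands defining $k_2$ and $k_3$ are integrable. Stationarity and dominated convergence give
$$\sigma_R^2/|B_R|\to k_2,\qquad\kappa_3(F_R(t))/|B_R|\to k_3 .$$
Theorem 1 gives $k_2>0$. Under (A), (17) gives $k_3>0$. Now apply (16).

**(ii)** We use $\nu$ and $\rho$ from case (C). Fix distinct $x_1,\dots,x_m\in B_1$, with $m\in\{2,3\}$, and a diagram $\mathcal G$ with $N$ edges. For large $R$, the value $\mathcal G(Rx)$ is the pairing of the compactly supported distribution $\bigotimes_if^t_{n_i}$ with the function
$$\prod_{e=(i,j)}|R(x_j-x_i)+y'_e-y_e|^{-\beta}.$$
After multiplication by $R^{N\beta}$, this function converges to a constant in $C^\infty$ near the support of that distribution. Thus
$$R^{N\beta}\mathcal G(Rx)\to\prod_i\frac{t^{2n_i}}{(2n_i)!}\prod_{e=(i,j)}|x_i-x_j|^{-\beta}.$$
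By (2),
$$R^{(m-1)\beta}|\mathcal G(Rx)|\le C\prod_ib_{n_i,m}\prod_{(i,j)\in\mathcal T}|x_i-x_j|^{-\beta}.$$
This bound is integrable on $B_1^m$, and the integrals are summable over diagrams and chaos orders. By dominated convergence, only diagrams with $N=m-1$ contribute to the limit.

For $m=2$ there is one such diagram, with orders $(1,1)$. For $m=3$ there are six, with orders a permutation of $(1,2,1)$. Hence
$$\sigma_R^2\sim\frac{t^4}4V_1R^{2d-\beta},\qquad\kappa_3(F_R(t))\sim6\Big(\frac{t^2}2\Big)^2\frac{t^4}{24}V_2R^{3d-2\beta}.$$
So $\kappa_3(X_R)\sim\frac12t^2V_2V_1^{-3/2}R^{-\beta/2}$, and (16) gives the claim.

**(iii)** In both cases the normalizing factor is comparable to $(R^d\Lambda_R)^{-1/2}$, and $\varepsilon_R\to0$. The two-vertex computations above, with one kernel at time $t$ and the other at time $s$, give the limiting covariances.

*Finite-dimensional distributions.* Let $Y$ be a normalized linear combination of $F_R(t_1),\dots,F_R(t_k)$ with $t_i\le T$. Its kernels satisfy the hypotheses of Lemma 5. For a chaos truncation of $Y$, (4) gives $\psi'(s)=-s\,\mathbb E[\Gamma_1e^{isY}]$ for the characteristic function $\psi$. Lemma 5(b) gives $\|\Gamma_1-\mathbb E\Gamma_1\|_2\le C\varepsilon_R$. Solving the differential equation and removing the truncation, we obtain
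$$|\mathbb Ee^{isY}-e^{-s^2\operatorname{Var}(Y)/2}|\le Cs^2\varepsilon_R\to0 .$$

*Tightness when $\gamma\ge0$.* We argue as in [1]. With $f_0=1$,
$$\hat g_n^t(\xi)=\hat1_{B_R}(\eta_n)\int_0^T\hat G_{(t-v)_+}(\eta_n)\,\hat f_{n-1}^v(\xi_1,\dots,\xi_{n-1})\,dv .$$
The map $t\mapsto\hat G_{(t-v)_+}(\eta)$ is $1$-Lipschitz. By (8) and (11), $\sup_\eta\int|\hat1_{B_R}(\xi+\eta)|^2\mu(d\xi)\le CR^d\Lambda_R$. Therefore
$$\|g_n^t-g_n^s\|^2\le C|t-s|^2R^d\Lambda_R\sup_{v\le T}\|f_{n-1}^v\|^2 .$$
The kernel bounds proved in Proposition 7 for time $T$ hold for all $v\le T$. Multiplying by $n!$ and summing gives $\|F_R(t)-F_R(s)\|_2^2\le C|t-s|^2R^d\Lambda_R$.

*Tightness in the rough case.* Let $\delta=(3-\beta)/4$. For $\lambda=1+i\tau$ and $s,t\le T$, we have $|e^{\lambda t}-e^{\lambda s}|\le C|\lambda|^\delta|t-s|^\delta$. Laplace inversion, Minkowski's inequality and (13) give
$$\|f_n^t-f_n^s\|\le C^n|t-s|^\delta\int(1+|\tau|)^{-1-\delta}d\tau .$$
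Take a weighted geometric mean of this bound and the one from (14). For some $\delta'>0$ we obtain
$$\|f_n^t-f_n^s\|\le C^n|t-s|^{\delta'}(n!)^{-1/2-\delta'}.$$
Apply Lemma 5(b) with $j=0$ to the kernels $(f_n^t-f_n^s)/|t-s|^{\delta'}$. This gives $\|F_R(t)-F_R(s)\|_q\le C_q|t-s|^{\delta'}R^{d/2}$ for every $q\geq2$.

In both cases Kolmogorov's criterion gives continuous versions and tightness. ∎
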